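\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}_{\mathrm{alg}}}

\title{Dual and conjugate systems for $q$-Gaussians: exact range and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when mixed $q_{ij}$-Gaussians have a conjugate system. For finitely many variables we treat the whole range $-1\le q_{ij}\le 1$, where a threshold $|q_{ij}|=1/2$ appears in the presence of a classical Gaussian. For infinitely many variables with $\sup|q_{ij}|<1$, the condition is that the rows of $(q_{ij})$ are square summable; the dual system is then bounded and the conjugate system is Lipschitz. For $d$ ordinary $q$-Gaussians we show that the free Fisher information is comparable, uniformly in $d$, to $d\sum_m |q|^{m(m+1)}d^m$, and that its logarithm has order $1/(1-|q|)$ as $|q|\to1$ if $d\geq 2$. We also prove that these $q$-Gaussians have a free semicircular summand for every $-1<q<1$.
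\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a finite or countable set and let $-1\le q_{ij}=q_{ji}\le 1$ for $i,j\in I$. The relations
$$l_il_j^*-q_{ij}l_j^*l_i=\delta_{ij}$$
include those of bosons, fermions and free particles. They were represented on a deformed Fock space by M.~Bo\.zejko and R.~Speicher \cite{BS91,BS94}. The field operators $A_i=l_i+l_i^*$ are called mixed Gaussians, or $q$-Gaussians if all $q_{ij}$ equal $q$.

Conjugate and dual systems, introduced by D.~Voiculescu \cite{Voi98}, express the regularity of a noncommutative distribution. Y.~Dabrowski \cite{Dab} obtained conjugate variables for $q$-Gaussians with small $|q|$. A.~Miyagawa and R.~Speicher \cite{MS} proved that finitely many $q$-Gaussians have a densely defined dual system and a Lipschitz conjugate system for all $|q|<1$, and indicated the extension to $\max|q_{ij}|<1$. Their theorem was carried over to $q$-Araki--Woods algebras in \cite{KSW,Kum}, and to general twists by Z.~Yang \cite{ZY}.

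These results assume finitely many variables and a deformation of norm less than one. For infinitely many variables, B.~Nelson and Q.~Zeng \cite{NZ} work under a smallness condition on $\sum_j|q_{ij}|^{1/2}$. For the boundary values $q_{ij}=\pm1$, H.~Yang \cite{HY} has recently settled the question of factoriality. Our first theorem gives necessary and sufficient conditions for a conjugate system in both situations. If $q_{jj}=1$, then $A_j$ is a classical Gaussian and is unbounded; conjugate variables are always defined by testing against polynomials.

\begin{thm}\label{range}
Let $A=(A_i)_{i\in I}$ be mixed Gaussians.

1) Let $I$ be finite. Then $A$ has a conjugate system if and only if $q_{ii}>-1$ for all $i$ and, for all $i\ne j$,
$$|q_{ij}|<\begin{cases}1&\text{if }q_{jj}<1,\\ 1/2&\text{if }q_{jj}=1.\end{cases}$$

2) Let $I$ be finite or countable and $\sup_{j,k}|q_{jk}|<1$. Then the conjugate variable $\xi_i$ exists if and only if $\sum_jq_{ij}^2<\infty$. In this case the normalized dual operator $D_i$ is bounded. If this holds for every $i$, the conjugate system is Lipschitz conjugate.
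\end{thm}

The second theorem determines the size of these objects, and hence of the free Fisher information $\Phi^*(A)=\sum_i\|\xi_i\|_2^2$.

\begin{thm}\label{size}
Let $A=(A_1,\dots,A_d)$ be $q$-Gaussians with $0<|q|<1$, and put
$$\lambda=\log\frac1{|q|},\qquad \Theta=\Theta(q,d)=\sum_{m=0}^\infty |q|^{m(m+1)}d^m .$$
Then
$$e^{-4/\lambda}\,\Theta\le\|\xi_i\|_2^2\le\|\xi_i\|^2\le4\|D_i\|^2\le72\,e^{14/\lambda}\,\Theta .$$
Moreover, for fixed $q$ the ratio $\Phi^*(A)/(d\,\Theta)$ has a limit in $(0,\infty)$ as $d\to\infty$.
\end{thm}

Voiculescu's basic examples of tuples with a conjugate system are free semicircular perturbations. The third theorem says that $q$-Gaussians are of this form.

\begin{thm}\label{summand}
Let $|I|=d<\infty$ and $|q_{ij}|\le\rho<1$. There is $c(\rho)>0$ with the following property. For $0<t<\exp(-c(\rho)\log^2(2d))$ there is a self-adjoint tuple $Y\in C^*(A)^d$ such that $A$ has the same distribution as $Y+\sqrt t\,S$, where $S$ is a standard free semicircular $d$-tuple free from $Y$.
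\end{thm}

We list some consequences.

\begin{cor}\label{cons}
1) For $q$-Gaussians with $d\ge2$ and $1/2\le|q|<1$ we have, with absolute implied constants,
$$\log\frac{\Phi^*(A)}d=\frac{\log^2(|q|d)}{4\lambda}+O\Big(\frac1\lambda\Big)
\qquad\text{and}\qquad
\log\frac{\Phi^*(A)}d\asymp\frac{\log^2d}{1-|q|}.$$

2) If $I$ is finite and $q_{jj}<1$ for all $j$, then a given $\xi_i$ exists if and only if $\max_j|q_{ij}|<1$. The other variables may satisfy commutation or anticommutation relations.

3) Let $t_*$ be the supremum of the $t$ for which $\sqrt t\,S$ is a free summand of $d$ $q$-Gaussians. For fixed $0<|q|<1$ we have $\log(1/t_*)\asymp\log^2d$ as $d\to\infty$.
\end{cor}

For comparison, the series in \cite{MS} bounds $\log\Phi^*(A)$ by $O((1-|q|)^{-3})$ for fixed $d$, and by four times its true leading term as $d\to\infty$.

Our starting point is the formula of \cite{MS} for the free difference quotient of a Wick word, whose first step is to split a word at one letter. The estimates of Dykema--Nica \cite{DN} and Bo\.zejko \cite{Boz98} remove one letter at a time from the end of a word, and lose a constant at each step. We show that splitting at any position is bounded independently of the lengths of both pieces. This is a converse to the concatenation inequality used in \cite{Boz99,Nou}. It comes from an exact recursion, which survives on the boundary of the parameter range and yields the threshold $1/2$ there.

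We do not determine whether $(1-|q|)\log\Phi^*(A)$ converges as $q\to\pm1$ for fixed $d\ge 2$, and we do not treat infinite $I$ with $\sup|q_{ij}|=1$.

Section \ref{prel} contains the notation and the formula for the difference quotient. Section \ref{split} proves the splitting estimate. Sections \ref{strict} and \ref{lip} deal with $\sup|q_{ij}|<1$, Section \ref{growth} with the asymptotics of the Fisher information, and Section \ref{boundary} with the boundary. The semicircular summand is constructed in Section \ref{power}.

\section{Preliminaries}\label{prel}

\subsection{Mixed Gaussians}
Let $\Fa$ be the vector space with basis $e_w$, where $w$ runs through the words in $I$. It is an algebra under concatenation, with unit $\Omega=e_\emptyset$. Let $\langle\cdot,\cdot\rangle_0$ be the inner product for which the $e_w$ are orthonormal. Transposition in this basis is denoted by $Z^t$.

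For $\sigma\in S_n$, the operator $T_\sigma$ moves the $a$th letter of a word $w$ of length $n$ to position $\sigma(a)$, and multiplies by the product of the $q_{w_aw_b}$ over the inversions $(a,b)$ of $\sigma$. We write $|\sigma|$ for the number of inversions. Then $T_{\sigma\pi}=T_\sigma T_\pi$ if $|\sigma\pi|=|\sigma|+|\pi|$. By \cite{BS94}, the operator $P_n=\sum_{\sigma\in S_n}T_\sigma$ is positive, and it is strictly positive if $\sup|q_{ij}|<1$. Separation and completion for $\langle x,y\rangle=\langle x,P_ny\rangle_0$ give a Hilbert space $\F_n$, and $\F=\bigoplus_n\F_n$. Hilbert norms are denoted by $\|\cdot\|_2$ and operator norms by $\|\cdot\|$.

The \emph{content} of a word is the multiset of its letters. The words of content $c$ span a finite-dimensional subspace $\F_c\subset\F$, and these subspaces are mutually orthogonal. The number
$$q(w)=\prod_{a<b}q_{w_aw_b}$$
depends only on the content $c$ of $w$, and we also call it $q(c)$. The reversal $e_w\mapsto e_{\bar w}$ commutes with $P_n$, so it is unitary on each $\F_c$.

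We put $A_j=l_j+l_j^*$, where
$$l_j^*e_w=e_{jw},\qquad l_je_u=\sum_{u=vjw}(\Xi_je_v)e_w,\qquad \Xi_je_v=\Big(\prod_aq_{jv_a}\Big)e_v .$$
The state $\tau(p)=\langle p(A)\Omega,\Omega\rangle$ is tracial. Its moments are sums over the pairings of equal letters, in which a crossing of a $j$-pair and a $k$-pair has weight $q_{jk}$ \cite{BS94}. The map $p\mapsto p(A)\Omega$ is triangular with respect to the degree, and identifies $\mathbb C\langle x_j:j\in I\rangle$ with $\Fa$ as a vector space. If $|q_{ij}|\le\rho<1$, then $\|A_j\|\le2/\sqrt{1-\rho}$ and $\F=L^2(W^*(A),\tau)$.

\subsection{Concatenation}
Let $R_{n,m}$ be the sum of the $T_\sigma$ over the $(n,m)$-shuffles, that is, the permutations increasing on $[1,n]$ and on $[n+1,n+m]$. Then $P_{n+m}=R_{n,m}(P_n\otimes P_m)$. If $|q_{ij}|\le\rho\le1$, the undeformed norm of $R_{n,m}$ is at most the Gaussian binomial coefficient $\binom{n+m}n_\rho$. Hence $P_{n+m}^2\le\binom{n+m}n_\rho^2(P_n\otimes P_m)^2$. Taking square roots, as in \cite{Boz99,Nou}, shows that the concatenation $\mu_{n,m}:\F_n\otimes\F_m\to\F_{n+m}$ is well defined and that
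\begin{equation}\label{mu}
\|\mu_{n,m}\|^2\le\binom{n+m}n_\rho\le\binom{n+m}n .
\end{equation}
Its adjoint is induced by $\Delta_{n,m}=R_{n,m}^t$, and we put $\Delta=\sum_{n,m}\Delta_{n,m}$. If $\rho=e^{-\lambda}<1$, we also have
\begin{equation}\label{C}
\|\mu_{n,m}\|^2\le C:=\prod_{k\ge1}(1-\rho^k)^{-1}\le e^{\pi^2/(6\lambda)} .
\end{equation}
The last inequality follows by comparing $\log C$ with $-\int_0^\infty\log(1-e^{-\lambda x})\,dx$.

\subsection{Conjugate and dual systems}
Let $\partial_i$ be the derivation on polynomials with $\partial_ix_j=\delta_{ij}1\otimes1$, and put
$$\varphi_i=(\tau\otimes\tau)\partial_i,\qquad D_i=(1\otimes\tau)\partial_i .$$
A \emph{conjugate variable} is a vector $\xi_i\in\F$ with $\varphi_i=\langle\cdot,\xi_i\rangle$ on $\Fa$. It exists exactly when $\varphi_i$ is bounded for $\|\cdot\|_2$. A conjugate system consists of one such vector for each $i$.

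Suppose $\sup|q_{jk}|<1$. Then $D_i$ is the \emph{normalized dual operator} of \cite{MS}: it satisfies $D_i\Omega=0$ and $[D_i,A_j]=\delta_{ij}P_\Omega$, where $P_\Omega$ projects onto $\mathbb C\Omega$. If $\xi_j$ exists, then $\partial_j$ is closable \cite[Corollary 4.2]{Voi98}. The system is \emph{Lipschitz conjugate} if $\xi_i\in\operatorname{dom}\overline{\partial_j}$ and $\overline{\partial_j}\xi_i\in W^*(A)\overline\otimes W^*(A)$ for all $i,j$.

Now let the $q_{jk}$ be arbitrary again. We fix $i\in I$ and define
$$\nabla e_u=\sum_{u=viw}e_v\otimes e_w,\qquad \beta(e_v\otimes e_w)=(-1)^{|w|}q(iw)\langle e_v,e_w\rangle .$$
Let $\nabla_{n,m}$ be the part of $\nabla$ with $|v|=n$ and $|w|=m$. The next statement is an operator form of the partition formula in \cite[Section 5]{MS}.

\begin{prop}\label{formula}
On $\Fa$ we have $\partial_i=(1\otimes\beta\otimes1)(\Delta\otimes\Delta)\nabla$. In particular, $\varphi_i$ vanishes in even degrees and equals $\beta\nabla_{m,m}$ in degree $2m+1$.
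\end{prop}

\begin{proof}
The coefficients on both sides are polynomials in the $q_{jk}$, so we may assume $\sup|q_{jk}|<1$. We work with real vectors. Let $r(y)$ be the adjoint of the concatenation $x\mapsto xy$, and let $\varepsilon e_w=(-1)^{|w|}q(iw)e_w$. The map $\Gamma=(1\otimes\beta\otimes1)(\Delta\otimes\Delta)$ is given by
$$\Gamma(x\otimes y)=\sum r(\varepsilon y')x\otimes y'',\qquad\text{where }\Delta y=\sum y'\otimes y''.$$
We have $l_j^*(xy)=(l_j^*x)y$, $\ l_j(xy)=(l_jx)y+(\Xi_jx)(l_jy)$ and $\Xi_j(xy)=(\Xi_jx)(\Xi_jy)$. Taking adjoints gives
$$(l_j\otimes1)\Delta=\Delta l_j,\qquad [r(y),A_j]=\Xi_jr(l_jy),\qquad r(y)\Xi_j=\Xi_jr(\Xi_jy).$$
Also $l_j\varepsilon=-q_{ij}\Xi_j\varepsilon l_j$. Thus $[r(\varepsilon y),A_j]=-q_{ij}r(\varepsilon l_jy)\Xi_j$, and therefore
$$[\Gamma,A_j\otimes1]=-q_{ij}\Gamma(\Xi_j\otimes l_j).$$
On the other hand, an annihilated letter lies either to the left or to the right of the letter at which we split. Hence
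$$\nabla A_jx=(A_j\otimes1+q_{ij}\Xi_j\otimes l_j)\nabla x+\delta_{ij}\Omega\otimes x .$$
Since $\Gamma(\Omega\otimes x)=\Omega\otimes x$, we get $\Gamma\nabla A_jx=(A_j\otimes1)\Gamma\nabla x+\delta_{ij}\Omega\otimes x$. Together with $\Gamma\nabla\Omega=0$, this is the recursion defining $\partial_i$.
\end{proof}

Let $\theta_m=\theta_{i,m}\in[0,\infty]$ be the norm of $\beta$ on $\F_m\otimes\F_m$. Choosing a real orthonormal basis in each $\F_c$, we find
\begin{equation}\label{theta}
\theta_m^2=\sum_{|c|=m}q(ic)^2\dim\F_c ,
\end{equation}
where $ic$ is the content $c$ with one more letter $i$.

\section{Splitting of words}\label{split}

Put $\Sigma e_w=(-1)^{|w|}q(w)e_{\bar w}$. On $\F_c$ this is $q(c)$ times a unitary. It is the antipode of the braided tensor algebra, cf.\ \cite{Ros}, and the following identities are standard. Alternating sums of this kind also underlie the positivity proof in \cite{BS94}.

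\begin{lm}\label{antipode}
For $N\ge1$,
$$\sum_{k=0}^N\mu_{k,N-k}(\Sigma\otimes1)\mu_{k,N-k}^*=0=\sum_{k=0}^N\mu_{k,N-k}(1\otimes\Sigma)\mu_{k,N-k}^* .$$
\end{lm}

\begin{proof}
Let $U_k$ be the sum of the $T_\sigma$ with $\sigma$ decreasing on $[1,k]$ and increasing on $[k,N]$, and put $U_0=U_{N+1}=0$. A permutation decreasing on $[1,k]$ and increasing on $[k+1,N]$ has its minimum at $k$ or at $k+1$. Hence $R_{k,N-k}(\Sigma\otimes1)=(-1)^k(U_k+U_{k+1})$, and the sum over $k$ is zero. Transposition gives the first identity, and reversal of words gives the second.
\end{proof}

\begin{prop}\label{recursion}
Let $I$ be finite, and suppose that all $\nabla_{n,m}$ induce maps $\F_{n+1+m}\to\F_n\otimes\F_m$. With $M_{a,b}=\mu_{n-a,a}\otimes\mu_{b,m-b}$ we have
\begin{equation}\label{rec}
\nabla_{n,m}\nabla_{n,m}^*=-\sum_{a=0}^n\sum_{b=0}^mM_{a,b}\,\big(1\otimes\nabla_{a,b}\Sigma\nabla_{a,b}^*\otimes1\big)\,M_{a,b}^* .
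\end{equation}
\end{prop}

\begin{proof}
Let $N=n+1+m$. For $\mathbf k=(k_1,k_2,k_3)$ with sum $N$, let $\mu_{\mathbf k}$ be the concatenation of three words of these lengths, and put $E_{\mathbf k}=\mu_{\mathbf k}(1\otimes\Sigma\otimes1)\mu_{\mathbf k}^*$.

By Lemma \ref{antipode}, the $E_{\mathbf k}$ with a given $k_1$ add up to $0$ if $k_1<N$, and to $1$ if $k_1=N$. The same holds for $k_3$. So the total sum is $1$, and each of the disjoint ranges $k_1>n$ and $k_3>m$ contributes $1$. The remaining terms, those with $\mathbf k=(n-a,a+1+b,m-b)$, therefore add up to $-1$. For these terms
$$\nabla_{n,m}\mu_{\mathbf k}=M_{a,b}(1\otimes\nabla_{a,b}\otimes1).$$
Multiplying their sum by $\nabla_{n,m}$ on the left and by $\nabla_{n,m}^*$ on the right gives \eqref{rec}.
\end{proof}

From now on we write $k_N=\max_{n+m=N}\|\nabla_{n,m}\|^2$. Note that $k_0=1$.

\begin{thm}\label{uniform}
Let $I$ be finite or countable and $|q_{jk}|\le\rho=e^{-\lambda}<1$. Then
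$$\|\nabla_{n,m}\|^2\le K:=2e^{9/\lambda}\qquad\text{for all }n,m\ge0 .$$
\end{thm}

\begin{proof}
Every vector of $\Fa$ involves finitely many letters, so we may take $I$ finite. There are no null vectors, so Proposition \ref{recursion} applies and all $k_N$ are finite. For $a+b=s$ we have $\|\nabla_{a,b}\Sigma\nabla_{a,b}^*\|\le\rho^{s(s+1)/2}k_s$. We insert this in \eqref{rec} and use either \eqref{mu} with Vandermonde's identity, or \eqref{C}. This gives
\begin{equation}\label{two}
k_N\le\sum_{s=0}^N\binom Ns\rho^{s(s+1)/2}k_s,\qquad
k_N\le C^2\sum_{s=0}^N(s+1)\rho^{s(s+1)/2}k_s .
\end{equation}
We also use that, for all $u>0$,
\begin{equation}\label{tangent}
\rho^{s(s+1)/2}\le e^{-\lambda s^2/2}\le e^{u^2/(2\lambda)}e^{-us}.
\end{equation}

Fix $N_0$ and let $h(B)=\max_{N\le N_0}k_NB^{-N}$ for integers $B\ge2$. Take $u=\log\frac{B+1}{B-1}\le\frac2{B-1}$. For $N\le N_0$, the first inequality in \eqref{two} yields
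$$k_N\le e^{u^2/(2\lambda)}h(B+1)\sum_{s=0}^N\binom Ns(B-1)^s=e^{u^2/(2\lambda)}h(B+1)B^N .$$
Hence
$$h(B)\le\exp\Big(\frac2{\lambda(B-1)^2}\Big)h(B+1).$$
Since $h(B)\to k_0=1$ as $B\to\infty$, iteration gives $h(2)\le e^{\pi^2/(3\lambda)}$. As $N_0$ was arbitrary, $k_s\le2^se^{\pi^2/(3\lambda)}$ for all $s$. The second inequality in \eqref{two}, together with \eqref{tangent} for $u=2$, now gives
$$k_N\le e^{(2\pi^2/3+2)/\lambda}\sum_{s\ge0}(s+1)(2e^{-2})^s\le2e^{9/\lambda}.\qedhere$$
\end{proof}

\section{The strict case}\label{strict}

In this section and the next we assume $|q_{jk}|\le\rho=e^{-\lambda}<1$. Then $\dim\F_c$ is the number of words of content $c$, so \eqref{theta} gives
\begin{equation}\label{rows}
\theta_1^2=\sum_jq_{ij}^2,\qquad \theta_m^2=\sum_{|w|=m}q(iw)^2\le\rho^{m(m-1)}\theta_1^{2m}.
\end{equation}

\begin{prop}\label{bounds}
The conjugate variable $\xi_i$ exists if and only if $\theta_1<\infty$. In this case $D_i$ is bounded, $\xi_i\in W^*(A)$, and
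$$C^{-2}\sum_m\theta_m^2\le\|\xi_i\|_2^2\le K\sum_m\theta_m^2,\qquad
\tfrac12\|\xi_i\|\le\|D_i\|\le\sqrt{CK}\sum_m\theta_m .$$
\end{prop}

\begin{proof}
The map $x\otimes y\mapsto xe_iy$ is a right inverse of $\nabla_{m,m}$, and its norm is at most $C$ by \eqref{C}. Proposition \ref{formula} and Theorem \ref{uniform} therefore give
\begin{equation}\label{level}
C^{-1}\theta_m\le\big\|\varphi_i|_{\F_{2m+1}}\big\|\le\sqrt K\,\theta_m .
\end{equation}
With \eqref{rows}, this proves the criterion and the bounds for $\|\xi_i\|_2$.

By Proposition \ref{formula} we have $D_i=\sum_mD^{(m)}$, where $D^{(m)}$ lowers the degree by $2m+1$ and acts on $\F_{n+2m+1}$ as
$$(1\otimes\beta)(\Delta_{n,m}\otimes1)\nabla_{n+m,m}.$$
For different $n$ these maps have orthogonal domains and orthogonal ranges. Thus $\|D^{(m)}\|\le\sqrt{CK}\,\theta_m$, which gives the bound for $D_i$.

Finally, $[D_i^*,A_j]=-\delta_{ij}P_\Omega$. So $D_i+D_i^*$ commutes with $W^*(A)$, and it is right multiplication by an element of $W^*(A)$. This element is $(D_i+D_i^*)\Omega=\xi_i$.
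\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{size}]
Here $\rho=|q|$ and $\theta_m^2=\rho^{m(m+1)}d^m$, so $\sum_m\theta_m^2=\Theta$. The sequence $\log\theta_m$ has second difference $-\lambda$. If $\theta_{m_0}$ is the largest term, it follows that $\theta_{m_0\pm k}\le\rho^{k(k-1)/2}\theta_{m_0}$. Hence
$$\sum_m\theta_m\le\Big(1+\frac2{1-\rho}\Big)\theta_{m_0}\le3C\sqrt\Theta .$$
It remains to use Proposition \ref{bounds} with $C^2\le e^{4/\lambda}$ and $36C^3K\le72e^{14/\lambda}$.
\end{proof}

\section{Lipschitz conjugate}\label{lip}

To handle infinitely many variables we need a tensor form of Bo\.zejko's Haagerup inequality \cite{Boz99}. Let $W(x)$ be the polynomial in $A$ with $W(x)\Omega=x$.

\begin{lm}\label{haagerup}
For an algebraic tensor $z\in\F_a\otimes\F_b$,
$$\|(W\otimes W)(z)\|\le(a+1)(b+1)C^3\|z\|_2 .$$
\end{lm}

\begin{proof}
The Wick formula \cite{Kro} says that $W(x)$ is the image of $\Delta x$ under the map $e_v\otimes e_w\mapsto l_{v_1}^*\cdots l_{v_{|v|}}^*l_{w_1}\cdots l_{w_{|w|}}$. Equivalently, for $x$ of degree $a$,
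$$W(x)=\sum_{k=0}^a\mu_{a-k}(\hat x_k\otimes1)\mu_k^* .$$
Here $\mu_k:\F_k\otimes\F\to\F$ is concatenation, which has norm at most $\sqrt C$. The Hilbert--Schmidt operator $\hat x_k:\F_k\to\F_{a-k}$ corresponds to $\Delta_{a-k,k}x$ under the isometry $e_v\otimes e_w\mapsto\langle\cdot,e_{\bar w}\rangle e_v$.

We apply this in both tensor factors. Then $(W\otimes W)(z)$ is a sum of $(a+1)(b+1)$ terms. Up to a reordering of the factors, each has the form $(\mu\otimes\mu)(\hat z\otimes1)(\mu\otimes\mu)^*$ with $\|\hat z\|\le\|\hat z\|_{HS}\le C\|z\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}, part 2]
By Proposition \ref{bounds}, only the Lipschitz property is left. Let the rows $i$ and $j$ be square summable. By Proposition \ref{formula} and Theorem \ref{uniform} for the letter $j$, the component
$$\F_{a+b+2m+1}\to\F_a\otimes\F_b$$
of $\partial_j$ has norm at most $C\sqrt K\,\theta_{j,m}$, and $\partial_j$ has no other components. For $x$ of degree $n$, Lemma \ref{haagerup} gives
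$$\|\partial_jx\|\le(n+1)^3C^4\sqrt K\Big(\sum_m\theta_{j,m}\Big)\|x\|_2$$
in the norm of $C^*(A)\otimes_{\min}C^*(A)$. By density, $\F_n\subset\operatorname{dom}\overline{\partial_j}$ and the same bound holds on $\F_n$.

By \eqref{level}, the component of $\xi_i$ in $\F_{2m+1}$ has norm at most $\sqrt K\,\theta_{i,m}$. By \eqref{rows}, $\sum_m(2m+2)^3\theta_{i,m}<\infty$. Hence $\xi_i\in\operatorname{dom}\overline{\partial_j}$ and $\overline{\partial_j}\xi_i\in C^*(A)\otimes_{\min}C^*(A)$.
\end{proof}

\section{Growth of the free Fisher information}\label{growth}

In this section $I=\{1,\dots,d\}$ and $q_{jk}=q$, with $0<|q|=e^{-\lambda}<1$. By symmetry $\Phi^*(A)=d\|\xi_i\|_2^2$.

\subsection{Many variables}

\begin{proof}[Proof of the last assertion of Theorem \ref{size}]
Let $v_m=d^{-m/2}\sum f\otimes f$, where $f$ runs through a real orthonormal basis of $\F_m$. Then $\beta=\pm\theta_m\langle\cdot,v_m\rangle$ on $\F_m\otimes\F_m$. Thus
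$$\|\xi_i\|_2^2=\sum_m\theta_m^2\kappa_{m,d},\qquad \kappa_{m,d}=\langle\nabla_{m,m}\nabla_{m,m}^*v_m,v_m\rangle\in[C^{-2},K].$$
For each $m$ we have $\theta_m^2/\Theta\le\theta_m^2/\theta_{m+1}^2\to0$ as $d\to\infty$. So it suffices to show that $\kappa_{m,d}$ converges when $m$ and $d$ both tend to infinity. We expand it by \eqref{rec}. The term with index $(a,b)$ is bounded by $C^2K|q|^{(a+b)^2/2}$, so we may treat one such term at a time.

We identify $\F_n$ with $(\mathbb C^d)^{\otimes n}$ as a vector space, and write $\operatorname{tr}$ for the normalized trace. For real operators $Z,Z'$ on $\F_m$ we have $\langle(Z\otimes Z')v_m,v_m\rangle=\operatorname{tr}(ZZ'^*)$. For real operators $X$ on $\F_a$ and $Y$ on $\F_b$, this gives
$$\langle M_{a,b}(1\otimes X\otimes Y\otimes1)M_{a,b}^*v_m,v_m\rangle
=\operatorname{tr}\big((1\otimes X)R_{m-a,a}^t(\tilde Y^t\otimes1)R_{b,m-b}^t\big),$$
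where $\tilde Y=P_bYP_b^{-1}$.

The operator $\nabla_{a,b}\Sigma\nabla_{a,b}^*$ is the compression of $\Sigma P_{a+1+b}^{-1}(P_a\otimes1\otimes P_b)$ to the words with letter $i$ in position $a+1$. The latter operator is an element of the group algebra of $S_{a+1+b}$ that does not depend on $d$. The same is true of its conjugate by $1\otimes1\otimes P_b$. Put $u_m=d^{-m/2}\sum_{|w|=m}e_{wiw}$, so that $\operatorname{tr}(Z_1Z_2^t)=\langle(Z_1\otimes1\otimes Z_2)u_m,u_m\rangle_0$. Our term is then a fixed linear combination, over $\pi\in S_{a+1+b}$, of the sums
$$\sum_{\sigma,\sigma'}q^{|\sigma|+|\sigma'|}\langle\sigma'\pi\sigma^{-1}u_m,u_m\rangle_0 .$$
Here the positions are numbered $-m,\dots,m$, and $\pi$ acts on $[-a,b]$. The permutation $\sigma$ is an $(m-a,a)$-shuffle of the negative positions, and $\sigma'$ is a $(b,m-b)$-shuffle of the positive positions.

These sets of shuffles increase with $m$, the sum of the $|q|^{|\sigma|+|\sigma'|}$ is at most $C^2$, and the inner products are bounded by $1$. By dominated convergence we need only consider a fixed permutation $\omega$, supported in some interval $[-L,L]$. For $m\ge2L$, the equation $\omega(wiw)=w'iw'$ forces $w'=w$. So $\langle\omega u_m,u_m\rangle_0$ is the probability that $\omega$ fixes $wiw$ for a uniformly random $w$. The letters at the positions $0<|k|\le L$ are independent. Hence this probability is $1$ if $\omega$ is the identity, and at most $1/d$ otherwise. In both cases it converges.
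\end{proof}

\subsection{The limits $q\to\pm1$}
For small $d$ the lower bound of Theorem \ref{size} does not show any growth. We supplement it by testing $\varphi_1$ on iterated $q$-commutators, which are familiar from quantum groups \cite{Ros}. Write $[n]_q=\frac{1-q^n}{1-q}$ and $(q;q)_n=\prod_{k=1}^n(1-q^k)$.

\begin{lm}\label{lower}
For $d\ge2$,
$$\|\xi_1\|_2^2\ge\sum_{m=0}^\infty\frac{q^{2m(m+1)}}{[2m+1]_q\,(q;q)_m^2}.$$
\end{lm}

\begin{proof}
Let $\eta_0=e_1$ and $\eta_{N+1}=e_2\eta_N-q^{N+1}\eta_Ne_2$. With $r$ as in the proof of Proposition \ref{formula}, induction gives
$$r(e_2)\eta_N=0,\qquad l_2\eta_N=c_N\eta_{N-1},\qquad\text{where } c_0=0,\quad c_{N+1}=1-q^{2N+2}+qc_N .$$
The solution is $c_N=[N]_q(1-q^{N+1})$. Thus $\|\eta_N\|_2^2=\langle\eta_N,e_2\eta_{N-1}\rangle=c_N\|\eta_{N-1}\|_2^2$, and
$$\|\eta_N\|_2^2=[N]_q!\,[N+1]_q\,(q;q)_N .$$
By the $q$-binomial theorem, the coefficient of $e_2^me_1e_2^m$ in $\eta_{2m}$ is $(-1)^mq^{m(m+1)/2}\binom{2m}m_q$. Proposition \ref{formula} then gives $\varphi_1(\eta_{2m})=q^{m(m+1)}[2m]_q!/[m]_q!$. The claim is Bessel's inequality for the orthogonal vectors $\eta_{2m}$.
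\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}, part 1]
Put $m_*=\log(|q|d)/(2\lambda)\ge0$. Then
$$\Theta=\exp\Big(\frac{\log^2(|q|d)}{4\lambda}\Big)\sum_{m\ge0}e^{-\lambda(m-m_*)^2},$$
and the last sum lies between $e^{-\lambda}$ and $1+\sqrt{\pi/\lambda}$. With Theorem \ref{size} this proves the first formula. Since $\lambda\asymp1-|q|$, it also proves the upper bound in the second formula, and the lower bound when $d$ exceeds an absolute constant.

It remains to show that $\log\|\xi_1\|_2^2\ge c/\lambda$ for all $d\ge2$, with an absolute $c>0$. For even $k$ we have $1-q^k\le\lambda k$, and for odd $k$ we have $1-q^k\le2$. So for even $m\ge2$ we have $(q;q)_m^2\le(2\lambda m)^m$, and also $[2m+1]_q\le3^m$. The $m$th term in Lemma \ref{lower} is therefore at least
$$\Big(\frac{e^{-3\lambda m}}{6\lambda m}\Big)^m\ge e^m\qquad\text{if }\lambda m\le\frac1{20}.$$
If $\lambda\le1/40$, we can choose such an $m$ with $m\ge1/(40\lambda)$. If $1/40\le\lambda\le\log2$, the terms $m=0,1$ give $\|\xi_1\|_2^2\ge1+1/192$, which suffices.
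\end{proof}

\section{The boundary case}\label{boundary}

Let $|I|=d<\infty$ and $-1\le q_{jk}\le1$. We call a letter $j$ \emph{bosonic} if $q_{jj}=1$, and \emph{fermionic} if $q_{jj}=-1$. Part 1 of Theorem \ref{range} and part 2 of Corollary \ref{cons} follow from the next two propositions.

\begin{prop}\label{nec}
If $\xi_i$ exists, then $q_{ii}>-1$, $|q_{ij}|<1$ for all $j\ne i$, and $|q_{ij}|<1/2$ for all bosonic $j\ne i$.
\end{prop}

\begin{proof}
The functional $\varphi_i$ must vanish on null vectors. If $q_{ii}=-1$, then $e_{iii}$ is null, but $\varphi_i(e_{iii})=1$. If $j\ne i$ and $|q_{ij}|=1$, then $e_j(e_{ij}-q_{ij}e_{ji})$ is null, but $\varphi_i$ maps it to $-q_{ij}$.

Now let $j\ne i$ be bosonic and $r=q_{ij}$, with $0<|r|<1$. Let $\gamma_r$ be the centered Gaussian measure on $\mathbb R^2$ with variances $1$ and correlation $r$. To a polynomial $G(s,t)=\sum_kf_k(s)g_k(t)$ we associate $p=\sum_kf_k(x_j)x_ig_k(x_j)$. In a moment $\tau(x_ix_j^ax_ix_j^b)$, a pair joining the two groups of $j$'s has weight $r$ and every other pair has weight $1$. Hence
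$$\|p\|_2^2=\int|G|^2\,d\gamma_r,\qquad\text{whereas}\qquad\varphi_i(p)=\int G\,d\gamma_0 .$$
The variable $Z=(s-\operatorname{sgn}(r)t)/\sqrt{2(1-|r|)}$ has variance $1$ under $\gamma_r$ and variance $1/(1-|r|)$ under $\gamma_0$. The monic Hermite polynomials $H_{2m}(Z)$ are orthogonal for $\gamma_r$, with squared norms $(2m)!$. Their integrals for $\gamma_0$ are $(2m-1)!!\,(|r|/(1-|r|))^m$. Bessel's inequality gives
$$\|\xi_i\|_2^2\ge\sum_{m\ge0}\binom{2m}m4^{-m}\Big(\frac{|r|}{1-|r|}\Big)^{2m}.$$
This series diverges for $|r|\ge1/2$.
\end{proof}

\begin{prop}\label{suff}
Suppose that $q_{ii}>-1$, that $|q_{ij}|<1$ for all $j\ne i$, and that $|q_{ij}|<1/2$ whenever $j\ne i$ and one of $i,j$ is bosonic. Then $\xi_i$ exists.
\end{prop}

\begin{proof}
\emph{Step 1: splitting is well defined.}
We use the theorem of J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS}: for a self-adjoint contraction $T$ satisfying the braid relation, $\ker P_n=\sum_{k=1}^{n-1}\ker(1+T_k)$, where $T_k$ is $T$ acting in the positions $k,k+1$. In our case it says that the null vectors form the ideal $\mathcal N\subset\Fa$ generated by
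$$e_{jk}-q_{jk}e_{kj}\quad(j\ne k,\ |q_{jk}|=1),\qquad e_{jj}\quad(j\text{ fermionic}).$$
None of these generators involves $i$, so $\nabla$ annihilates them. Since $\nabla$ is a derivation for concatenation, it maps $\mathcal N$ into $\mathcal N\otimes\Fa+\Fa\otimes\mathcal N$. Hence Proposition \ref{recursion} applies and all $k_N$ are finite.

\emph{Step 2: decay of the weights.}
Call a content \emph{exceptional} if $i$ is bosonic and no other letter occurs in it. Put
$$\vartheta_m^2=\sum_cq(c)^2\dim\F_c ,$$
where $c$ runs through the non-exceptional contents of size $n=m+1$ that contain $i$. We claim that
\begin{equation}\label{decay}
\vartheta_m\le L\alpha^m\qquad\text{for some }L<\infty\text{ and }\alpha<1/2 .
\end{equation}
Let $0<\alpha_0<1/2$ bound the $|q_{ij}|$ that are assumed to be less than $1/2$. Let $0<\rho_0<1$ bound all the $|q_{jk}|$ that are less than $1$. Fix $0<\epsilon<1/d$ and let $n$ be large. We call a letter \emph{frequent} in $c$ if it occurs at least $\epsilon n$ times, and \emph{rare} otherwise. Only contents with $\F_c\ne0$ matter.

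Suppose that there are frequent letters $j,k$, possibly equal, with $|q_{jk}|<1$. Then $q(c)^2\le\rho_0^{\epsilon n(\epsilon n-1)}$. The same bound holds if a fermionic letter $j$ is frequent, because in a non-null word any two successive $j$'s are separated by some $k$ with $|q_{jk}|<1$. These two kinds of contents contribute at most $d^n\rho_0^{\epsilon n(\epsilon n-1)}$ to $\vartheta_m^2$.

In the remaining contents, the frequent letters are bosonic and commute with each other up to sign. Rare letters occupy at most $s=\lfloor d\epsilon n\rfloor$ positions. If $i$ is rare, the pairs formed by one $i$ and the frequent letters give $|q(c)|\le\alpha_0^{n-s}$. If $i$ is frequent, then it is bosonic and is the only frequent letter. In that case $c$ contains some $j\ne i$, and the pairs formed by this $j$ and the $i$'s give the same bound.

Up to sign, the vector of such a word is determined by its set of frequent letters, its sequence of rare letters, and the number of occurrences of each frequent letter in each of the at most $s+1$ gaps. So the remaining contents contribute at most
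$$2^d(d+1)^s\binom{n+s+1}{s+1}^d\alpha_0^{2(n-s)} .$$
We take $n$th roots, let $n\to\infty$, and then let $\epsilon\to0$. This gives $\limsup\vartheta_m^{1/m}\le\alpha_0$, which proves \eqref{decay}.

\emph{Step 3: growth of the splitting norms.}
The operator $\nabla_{a,b}\Sigma\nabla_{a,b}^*$ is an orthogonal direct sum of blocks, one for each content of size $a+1+b$ containing $i$. An exceptional block has norm $a!\,b!/(a+b+1)!\le1$. Every other block has norm at most $\vartheta_{a+b}k_{a+b}$. Thus \eqref{rec}, \eqref{mu} and \eqref{decay} give
$$k_N\le\sum_{s=0}^N\binom Ns(1+L\alpha^sk_s).$$
With $h_N=\max_{s\le N}2^{-s}k_s$ we obtain $2^{-N}k_N\le1+L(\frac12+\alpha)^Nh_N$. For large $N$ the right side is at most $1+h_N/2$, which implies $h_N\le\max(h_{N-1},2)$. Hence $k_N=O(2^N)$.

\emph{Step 4: conclusion.}
Since $\nabla_{0,m}$ maps $\F_{ic}$ onto $\Omega\otimes\F_c$, we have $\dim\F_c\le\dim\F_{ic}$. So the terms of \eqref{theta} with non-exceptional $ic$ add up to at most $\vartheta_m^2$. Treating the exceptional content separately, we get
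$$\big\|\varphi_i|_{\F_{2m+1}}\big\|^2\le\frac{(m!)^2}{(2m+1)!}+k_{2m}\vartheta_m^2=O\big(4^{-m}+(2\alpha)^{2m}\big).$$
This is summable in $m$, so $\varphi_i$ is bounded.
\end{proof}

\section{Power series and a semicircular summand}\label{power}

Let $\mathcal P_R(z)$ be the Banach algebra of noncommutative power series in $z=(z_1,\dots,z_d)$ with norm $\|\sum_wc_wz_w\|_R=\sum_w|c_w|R^{|w|}$. We write $\mathcal D_i$ for the cyclic derivatives.

We shall run the free heat flow backwards. The view of this flow as transport along the conjugate variables goes back to Biane and Voiculescu \cite{BV}. The contraction in Step 1 is modelled on the perturbative treatment of Schwinger--Dyson equations in \cite{GMS}.

\begin{prop}\label{back}
Let $X$ be a self-adjoint $d$-tuple in a tracial $W^*$-probability space with $\|X_i\|\le b$, where $b\ge2$, and put $R=4b$. Suppose that $X$ has conjugate variables $f_i(X)$ with $\|f_i\|_{2R}\le F$, where $F\ge1$. Then for $0<t<F^{-2}$ there is a self-adjoint $Y\in C^*(X)^d$ such that $Y+\sqrt t\,S$ has the distribution of $X$, where $S$ is a standard semicircular tuple free from $X$.
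\end{prop}

\begin{proof}
\emph{Step 1: conjugate variables for complex times.}
For complex $|s|<1/F$, define a tracial functional on $\mathcal P_R(z,y)$ by $\phi_s(p)=\tau(p(X+sS,S))$. On a monomial of degree $k$ it is bounded by $(R/2)^k$. Put $g_i=f_i(z-sy)$, so that $\|g_i\|_R\le F$. By freeness, $(f(X),S)$ is the conjugate system of $(X,S)$ \cite[Section 3]{Voi98}. The chain rule gives
\begin{equation}\label{SD}
\phi_s(g_ip)=(\phi_s\otimes\phi_s)\partial_{z_i}p,\qquad
\phi_s(y_ip)=s\phi_s(g_ip)+(\phi_s\otimes\phi_s)\partial_{y_i}p .
\end{equation}
These identities hold for polynomials, and extend to $\mathcal P_R(z,y)$ by continuity.

Let $\Pi$ be the map that sets $y=0$. Define a linear map $\Lambda_s$ to be zero on monomials in $z$. Every other monomial has the form $uy_ip$ with $u$ a monomial in $z$, and we set
$$\Lambda_s(uy_ip)=s\,ug_ip+u\,(\phi_s\otimes1)\partial_{y_i}p .$$
Then $\|\Lambda_s\|\le R^{-1}+2R^{-2}\le1/2$, and $\Lambda_s$ is holomorphic in $s$. Traciality and \eqref{SD} give
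$$\phi_s(ph)=\phi_s\big((\Pi p+\Lambda_sp)h\big)\qquad\text{for }p\in\mathcal P_R(z,y),\ h\in\mathcal P_R(z).$$
We iterate this, starting with $p=g_i$. The series $\Pi(1-\Lambda_s)^{-1}g_i\in\mathcal P_R(z)$ is holomorphic in $s$, has norm at most $2F$, and solves the equation
\begin{equation}\label{zeta}
\tau_t(\zeta h)=(\tau_t\otimes\tau_t)\partial_{z_i}h\qquad\text{for all }h\in\mathcal P_R(z).
\end{equation}
Here $t=s^2$, and $\tau_t$ is the restriction of $\phi_s$ to $\mathcal P_R(z)$. This restriction is even in $s$, because $S$ and $-S$ have the same distribution.

Averaging over $\pm s$, we get a solution $\zeta_{i,t}$ of \eqref{zeta} that is holomorphic in $|t|<F^{-2}$. Since $\tau_{\bar t}(h^*)=\overline{\tau_t(h)}$, the series $\zeta_{i,\bar t}^*$ is another such solution. After averaging these two, we may assume that $\zeta_{i,t}$ is self-adjoint for real $t$. We still have $\|\zeta_{i,t}\|_R\le2F$.

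For a polynomial $h$ in $z$ we have $\frac d{ds}\phi_s(h)=\sum_i\phi_s(y_i\mathcal D_ih)$. By \eqref{SD} and \eqref{zeta}, this means
\begin{equation}\label{transport}
\frac d{dt}\tau_t(h)=\frac12\sum_i\tau_t(\zeta_{i,t}\,\mathcal D_ih).
\end{equation}

\emph{Step 2: transport.}
Consider in $C^*(X)^d$ the differential equation
$$Y_i'(t)=\tfrac12\zeta_{i,t}(Y(t)),\qquad Y(0)=X .$$
On the set $\max_j\|Y_j\|\le R/2$, the right side is bounded by $F$ and uniformly Lipschitz. Since $b+F\cdot F^{-2}\le R/2$, Picard iteration gives a holomorphic solution on the disc $|t|<F^{-2}$. It is self-adjoint for real $t$.

The functionals $h\mapsto\tau(h(Y(t)))$ satisfy the same linear equation \eqref{transport} as $\tau_t$. So does the difference $\nu_t$ of the two families, which is a holomorphic function with values in $\mathcal P_R(z)^*$ and has $\nu_0=0$. If its Taylor coefficients vanish up to order $k$, then \eqref{transport} shows that the next one vanishes on polynomials, and hence everywhere. Thus $\nu_t=0$, and $Y(t)$ has distribution $\tau_t$ for all real $|t|<F^{-2}$.

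For $t\ge0$, the free cumulants of $\tau_t$ are those of $X$ plus $t$ times those of $S$. The cumulants are polynomials in $t$, so this also holds for $t<0$. Therefore, for $0<t<F^{-2}$, the tuple $Y(-t)+\sqrt t\,S$ has the same free cumulants as $X$.
\end{proof}

That the conjugate variables of $q$-Gaussians are entire power series was shown in \cite[Section 6]{MS}. We repeat the estimate in order to keep track of $d$.

\begin{proof}[Proof of Theorem \ref{summand} and Corollary \ref{cons}, part 3]
We may assume $\rho>0$. Take $b=2/\sqrt{1-\rho}$ and $R=4b$. By the recursion $e_{jw}=A_je_w-l_je_w$, the polynomial corresponding to $e_w$ has $\|\cdot\|_{2R}$-norm at most $(2R+(1-\rho)^{-1})^{|w|}$. By $n$ applications of Theorem \ref{uniform}, each coefficient of $x\in\F_n$ in the basis $(e_w)$ is at most $K^{n/2}\|x\|_2$ in absolute value. So the polynomial corresponding to $x$ has norm at most $(c_1d)^n\|x\|_2$, with $c_1=c_1(\rho)$. By \eqref{level} and \eqref{rows} we get $\xi_i=f_i(A)$ with
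$$\|f_i\|_{2R}\le\sqrt K\sum_{m\ge0}(c_1d)^{2m+1}d^{m/2}\rho^{m(m+1)/2}\le\exp\big(c_2(\rho)\log^2(2d)\big).$$
The last step is \eqref{tangent} with $e^u=2c_1^2d^{5/2}$. Proposition \ref{back} now proves Theorem \ref{summand}, and with it the upper bound for $\log(1/t_*)$.

Conversely, the $i$th conjugate variable of $Y+\sqrt t\,S$ is the conditional expectation of $t^{-1/2}S_i$ onto $W^*(Y+\sqrt t\,S)$ \cite[Corollary 3.9]{Voi98}. Hence $t_*\le\|\xi_i\|_2^{-2}\le e^{4/\lambda}/\Theta$. Since $\log\Theta\sim\log^2d/(4\lambda)$ as $d\to\infty$, this gives the lower bound.
\end{proof}

\end{document}
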